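\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{The motivic dimension of a fibration}
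\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The motivic dimension $\mu(X)$, introduced by Arapura \cite{A}, records how far the homology of a complex variety $X$ is from being spanned by algebraic cycles. The Hodge conjecture is true for $X$ as soon as $\mu(X)\le 3$. His principal estimate \cite[thm 2.1]{A} says that a smooth projective morphism $f:X\to S$ satisfies
\begin{equation}\label{eq:old}
\mu(X)\le \max_s\mu(X_s)+\dim S .
\end{equation}
We find the exact form of this estimate for an arbitrary morphism, which need not be smooth, flat or proper. For an irreducible closed set $Z\subseteq S$, let $\mu_Z$ be the motivic dimension of the fibre over a very general point of $Z$. Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\begin{equation}\label{eq:main}
\max_{T\to S\text{ finite}}\mu(X\times_ST)
=\max_{Z}\,(\mu_Z+\dim Z)
=\max_{Z\text{ a support of }f}(\mu_Z+\dim Z).
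\end{equation}
The supports of $f$ are finitely many subvarieties of $S$; when $X$ is smooth and $f$ is proper, they are the ones occurring in the decomposition theorem. Thus finitely many fibres suffice to bound $\mu(X)$. Moreover, for every $f$ the bound is attained over a cover of degree at most two of a support. No conjecture is assumed in \eqref{eq:main}.

Arapura also considered replacing $\dim S$ by $\mu(S)$ in \eqref{eq:old}. He proved that this is possible when the monodromy is trivial, and gave a counterexample with monodromy of order two \cite[thm 2.5, ex.~2.4]{A}. For a smooth projective morphism to a smooth projective base, with any monodromy, theorem~\ref{thm:etale} produces a finite \'etale cover $S'\to S$ such that
$$\level(X\times_SS')=\level(X_s)+\level(S'),\qquad
\mu(X)\le\max_s\mu(X_s)+\mu(S').$$
Here the level is the largest $|p-q|$ with $h^{pq}\ne0$. The equality is unconditional, and so is the inequality when $\dim S\le3$. For larger bases our proof of the inequality needs the generalized Hodge conjecture in dimensions less than $\dim S$. We have not been able to remove this assumption.

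The use of Hilbert schemes and affine vanishing in the upper bound comes from \cite{A}. Singular fibrations were treated by Vial \cite{V}, under hypotheses on the Chow groups of all the fibres. Kang \cite{K} applied a refinement of $\mu$ to fibrations in rational surfaces, and Arapura \cite{A2} gave criteria for the Hodge conjecture in terms of the Leray filtration. The sources of our analytic methods are indicated in section~\ref{sec:etale}.

Varieties will be quasiprojective over $\C$ and reduced, but possibly reducible. We write $X_T=X\times_ST$. Let $H_i(X)$ be rational Borel--Moore homology, and let $P_i(X)=W_{-i}H_i(X)$ be its part of lowest weight. Let $N_rH_i(X)$ and $N_rP_i(X)$ be the sums of the images of $H_i(Y)$ and $P_i(Y)$ respectively, over closed sets $Y\subseteq X$ of dimension at most $r$. Then $\mu(X)$ is the least integer $n$ such that
$$P_i(X)=N_{\lfloor (i+n)/2\rfloor}P_i(X)\quad\text{for all }i.$$
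We put $\mu(\emptyset)=\dim\emptyset=-\infty$. If $X$ is smooth and projective, then $\mu(X)\ge\level(X)$ \cite[cor.~0.2]{A}. The generalized Hodge conjecture for such an $X$ asserts that a sub Hodge structure of $H_i(X)$ of level $\ell$ lies in $N_{(i+\ell)/2}H_i(X)$. It holds when $\dim X\le2$ by the Lefschetz theorems.

\section{Elementary facts}

The following facts are contained in \cite[prop.~1.1]{A} and its proof.
\begin{enumerate}
\item[(E1)] If $X'\to X$ is proper and surjective, then $P_i(X')\to P_i(X)$ is onto and $\mu(X)\le\mu(X')$.
\item[(E2)] If $Y\subseteq X$ is closed with complement $U$, then $P_i(Y)\to P_i(X)\to P_i(U)\to0$ is exact, and $\mu(U)\le\mu(X)\le\max(\mu(Y),\mu(U))$.
\end{enumerate}
In particular $N_rP_i(X)=P_i(X)\cap N_rH_i(X)$.

We need a relative version of $P_i$, for which we use mixed Hodge modules \cite{S1}. Let $\cH^j$ denote the cohomology objects of a complex of these; they correspond to perverse cohomology sheaves. Given $f:X\to S$, let $K_X=f_*\DD_X$, where $\DD_X$ is the dualizing complex. This has weights $\ge0$, meaning that $\cH^jK_X$ has weights $\ge j$. The functors $g_*$ and $g^!$ preserve lower bounds on weights, and $g^!K_X=K_{X_T}$ for any $g:T\to S$. Set
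$$\cP^j(X)=W_j\cH^jK_X .$$
When $S$ is a point, this is $P_{-j}(X)$. In general it is a polarizable pure Hodge module on $S$. So it is semisimple, and has a canonical decomposition by strict support
$$\cP^j(X)=\bigoplus_Z\cP^j_Z(X),\qquad \cP^j_Z(X)=IC_Z(L_{j,Z}),$$
where $L_{j,Z}$ is a variation of Hodge structure on a dense open subset of $Z$. We call $Z$ a {\em support} of $f$ if $L_{j,Z}\ne0$ for some $j$. A closed set $Y\subseteq X$ gives morphisms $K_Y\to K_X$ and $\cP^j(Y)\to\cP^j(X)$. Applying $g^!$ for the inclusion of a point, we obtain the following, compatibly with these morphisms.
\begin{enumerate}
\item[(E3)] Suppose that $S$ is smooth of dimension $d$, and that the cohomology sheaves of $K_X$ are locally constant. Then, up to shift and Tate twist, $\cP^j(X)$ is a variation of Hodge structure with fibres $P_{-j-d}(X_s)$.
\end{enumerate}
For irreducible $S$, the hypotheses of (E3) hold on a dense open set. Tate twists will be ignored from now on.

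\begin{lemma}\label{lemma:weights}
\begin{enumerate}
\item[]
\item[(a)] Let $Y\subseteq X$ be closed, and let $C^j$ be the cokernel of $\cP^j(Y)\to\cP^j(X)$. Let $\Phi$ be a functor of the form $g_*$ or $g^!$, and fix $k$. If $\cH^{k-j}\Phi C^j=0$ for all $j$, then $W_k\cH^k\Phi K_Y\to W_k\cH^k\Phi K_X$ is onto.
\item[(b)] The image of $\cP^j(f^{-1}Z)\to\cP^j(X)$ contains $\cP^j_Z(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the spectral sequence
$$E_2^{a,j}=\cH^a\Phi(\cH^jK_X)\Rightarrow\cH^{a+j}\Phi K_X,$$
the term $E_2^{a,j}$ has weights $\ge a+j$. The functor $W_k$ is exact and kills the terms of total degree $k+1$. Hence $W_kE_\infty^{k-j,j}$ is a quotient of $W_kE_2^{k-j,j}$. The latter is a quotient of $W_k\cH^{k-j}\Phi\cP^j(X)$, because $\cH^jK_X/\cP^j(X)$ has weights $>j$. All of this is natural with respect to $K_Y\to K_X$.

Under the hypothesis of (a), semisimplicity shows that $\cH^{k-j}\Phi\cP^j(Y)\to\cH^{k-j}\Phi\cP^j(X)$ is onto for every $j$. So the map in (a) is onto on the graded pieces of a finite filtration, and is therefore onto.

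For (b), take $\Phi=\iota^!$, where $\iota$ is the inclusion of $Z$. Then $E_2^{a,j}=0$ for $a<0$, and $E_2^{0,j}$ is the largest subobject of $\cH^jK_X$ supported on $Z$. By the first paragraph, $\cP^j(f^{-1}Z)$ maps onto $W_jE_2^{0,j}$, which contains $\cP^j_Z(X)$.
\end{proof}

By (b) and (E3), for general $z\in Z$ there is a surjection of Hodge structures
\begin{equation}\label{eq:quot}
P_i(X_z)\longrightarrow (L_{j,Z})_z,\qquad i=-j-\dim Z.
\end{equation}

\begin{lemma}\label{lemma:spread}
Let $S$ be irreducible of dimension $d$, and fix $i$ and $r$. There is a closed set $Y\subseteq X$ of dimension at most $r+d$, all of whose components dominate $S$, such that the image of $P_i(Y_s)\to P_i(X_s)$ is $N_rP_i(X_s)$ for very general $s$. The dimension of this space, and hence $\mu(X_s)$, is the same for all very general $s$.
\end{lemma}

\begin{proof}
Embed $X$ as an open subset of a projective $S$-scheme $\bar X$. Intersecting the universal family over $Hilb_{\bar X/S}$ with $X$ gives a family $\Y$, in which every closed subset of every fibre of $f$ occurs. Partition the Hilbert scheme into countably many smooth connected varieties $B$, over each of which $\Y$ has constant fibre dimension and (E3) applies to both $\Y_B$ and $X_B$. The rank of $P_i(\Y_b)\to P_i(X_b)$ is then constant on each $B$. Among those $B$ which dominate $S$ and have $\dim\Y_b\le r$, choose one for which this rank $c$ is largest.

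A very general $s$ lies outside the images of the nondominant pieces. The space $N_rP_i(X_s)$ is finite dimensional, so it comes from a single closed subset of $X_s$ of dimension at most $r$. Therefore it has dimension at most $c$. Now choose a $d$-dimensional subvariety $B'\subseteq B$ dominating $S$. Take the closure of the image of $\Y_{B'}$ in $X$, and let $Y$ be the union of its components which dominate $S$. For general $s$, the fibre $Y_s$ has dimension at most $r$ and contains some $\Y_b$ with $b\in B'$. So the image of $P_i(Y_s)$ lies in $N_rP_i(X_s)$ and has dimension at least $c$.
\end{proof}

\section{Estimates for arbitrary morphisms}

By lemma~\ref{lemma:spread}, the number $\mu_Z$ is well defined for each irreducible closed $Z\subseteq S$. Put
$$\nu(f)=\max_Z\,(\mu_Z+\dim Z).$$
This never exceeds the right side of \eqref{eq:old}.

\begin{thm}\label{thm:upper}
For any morphism of varieties $f:X\to S$,
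$$\mu(X)\le\nu(f)=\max_{Z\text{ a support of }f}(\mu_Z+\dim Z).$$
\end{thm}

We prepare the proof with two lemmas. Call an integer $n$ {\em admissible} for $f$ if for every $j$ there is a closed set $Y_j\subseteq X$ such that $2\dim Y_j\le n-j$ and $\cP^j(Y_j)\to\cP^j(X)$ is onto. We may take all but finitely many $Y_j$ to be empty.

\begin{lemma}\label{lemma:adm1}
If $n$ is admissible, then $\nu(f)\le n$ and $\mu(X)\le n$.
\end{lemma}

\begin{proof}
We first show that $n$ remains admissible over the zero set $\iota:D\to S$ of a regular function. The inclusion of $S-D$ is an affine morphism. So for a Hodge module $M$, we have $\cH^a\iota^!M=0$ unless $a\in\{0,1\}$. Also $\cH^1\iota^!M=0$ if $M$ is supported on $D$. Fix $k$, and let $Y$ be the union of $Y_k$ with those components of $Y_{k-1}$ which are not contained in $f^{-1}D$. In the notation of lemma~\ref{lemma:weights}(a), $C^k=0$ and $C^{k-1}$ is supported on $D$. Hence $\cP^k(Y_D)\to\cP^k(X_D)$ is onto. Since
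$$2\dim Y_D\le\max(2\dim Y_k,\,2\dim Y_{k-1}-2)\le n-k,$$
the claim follows. Admissibility clearly passes to open subsets of $S$. By cutting with finitely many functions, it passes to every closed subset of an affine open subset.

Let $Z\subseteq S$ be irreducible and closed, of dimension $d$. Then $n$ is admissible over a dense open subset of $Z$, with closed sets that we again call $Y_j$. Put $i=-j-d$. By (E3), for general $z\in Z$ the map $P_i((Y_j)_z)\to P_i(X_z)$ is onto, while
$$2\dim (Y_j)_z\le n-j-2d=i+(n-d).$$
Thus $\mu_Z\le n-d$, which proves that $\nu(f)\le n$.

To bound $\mu(X)$, partition $S$ into finitely many closed subsets of affine open sets. By (E2) we may assume that $S$ is affine. Let $g$ be the map from $S$ to a point. Artin's vanishing theorem gives $\cH^ag_*M=0$ for $a>0$. Given $i$, apply lemma~\ref{lemma:weights}(a) with $\Phi=g_*$, $k=-i$ and $Y=\bigcup_{j\ge-i}Y_j$. It shows that $P_i(Y)\to P_i(X)$ is onto, and we have $2\dim Y\le n+i$.
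\end{proof}

\begin{lemma}\label{lemma:adm2}
Suppose that whenever $L_{j,Z}\ne0$, the map \eqref{eq:quot} sends $N_rP_i(X_z)$ onto $(L_{j,Z})_z$ for very general $z\in Z$, where $r=\lfloor(i+n-\dim Z)/2\rfloor$. Then $n$ is admissible.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:spread}, applied to $f^{-1}Z\to Z$, gives a closed set $Y_{j,Z}\subseteq f^{-1}Z$ with
$$2\dim Y_{j,Z}\le2r+2\dim Z\le n-j.$$
The map $\cP^j_Z(Y_{j,Z})\to\cP^j_Z(X)$ is onto at a very general point of $Z$. It is therefore onto, since the target has strict support $Z$. Take $Y_j=\bigcup_ZY_{j,Z}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:upper}]
Let $n$ be the maximum over the supports, so that $n\le\nu(f)$. The hypothesis of lemma~\ref{lemma:adm2} holds because $N_rP_i(X_z)=P_i(X_z)$. Now apply lemma~\ref{lemma:adm1}.
\end{proof}

\begin{cor}\label{cor:full}
If $S$ is irreducible and is the only support of $f$, then $\mu(X)\le\mu_S+\dim S$. Moreover $\mu_Z\le\mu_S+\operatorname{codim}Z$ for every $Z$.
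\end{cor}

The smaller supports cannot be ignored.

\begin{ex}
Let $X$ be the blow up of $\PP^n\times\PP^1$ along $H\times\{0\}$, where $H$ is a smooth hypersurface of degree $n+1$. The general fibre of $X\to\PP^1$ has $\mu=0$, but $\mu(X)\ge\level(H)=n-1$. Here $\{0\}$ is a support.
\end{ex}

The next statement contains both of Arapura's fibration theorems. These correspond to taking $B=S$, and taking $B$ to be a point.

\begin{cor}\label{cor:mono}
Let $f:X\to S$ be smooth and projective, and put $m=\max_s\mu(X_s)$. Let $\varphi:S\to B$ be a morphism such that the local systems $R^qf_*\Q$ are constant on each connected component of each fibre of $\varphi$. Then $\mu(X)\le m+\nu(\varphi)$.
\end{cor}

\begin{proof}
By \cite[thm 2.5]{A}, a smooth projective morphism $X'\to S'$ over a quasiprojective base, with trivial monodromy, satisfies $\mu(X')\le\max_s\mu(X'_s)+\mu(S')$. Thus $\mu(X_b)\le m+\mu(S_b)$ for all $b\in B$. It follows that $\nu(\varphi\circ f)\le m+\nu(\varphi)$, and we apply the theorem to $\varphi\circ f$.
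\end{proof}

\section{Double covers}

We now show that the estimate is optimal for each individual morphism. Hodge numbers would only detect the level of the fibre, which is not known to equal its motivic dimension. Instead we degenerate a double cover and take iterated residues.

\begin{thm}\label{thm:lower}
Let $f:X\to S$ be a dominant morphism to an irreducible variety of dimension $d\ge1$. There is a finite morphism $T\to S$ of degree two such that $\mu(X_T)\ge\mu_S+d$.
\end{thm}

\begin{proof}
We may shrink $S$. Indeed, a smooth double cover of an open subset extends by normalization to a finite cover of $S$, and by (E2) the extension cannot decrease $\mu$. Embed $X$ as an open subset of a projective $S$-scheme $\bar X$, and let $\tilde X\to\bar X$ be a desingularization. We can assume that $S$ is affine, that there is an \'etale map $t=(t_1,\dots,t_d):S\to\A^d$, and that $\tilde X\to S$ is smooth.

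Choose $s\in S$ with $\mu(X_s)=\mu_S$, and translate so that $t(s)=0$. Identify a small neighbourhood $\Omega$ of $s$ with a polydisc by means of $t$, and fix a $C^\infty$ trivialization $\tilde X_\Omega\cong\tilde X_s\times\Omega$. Choose $a>0$ so that the real cube $Q=[0,a]^d$ lies in $\Omega$. Put
$$g=\prod_{j=1}^dt_j(a-t_j),\qquad T_\lambda=\{(x,y)\in S\times\A^1\mid g(x)^2-y^2=\lambda\}.$$
For all but finitely many $\lambda$, this is a smooth irreducible double cover of $S$. For a space over $S\times\A^1$, a superscript $\lambda$ will denote the part over $T_\lambda$. We abbreviate $(X\times\A^1)^\lambda=X_{T_\lambda}$ to $X^\lambda$, and likewise for $\bar X$ and $\tilde X$. Let $n=\mu(X^\lambda)$ for very general $\lambda$.

Fix $\alpha\in P_i(X_s)$, and put $p=i+d$ and $r=\lfloor(p+n)/2\rfloor$. We will show that
\begin{equation}\label{eq:goal}
\alpha\in N_{r-d}H_i(X_s).
\end{equation}
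Since $2(r-d)\le i+(n-d)$, this gives $\mu_S\le n-d$, as required.

Apply lemma~\ref{lemma:spread} to the map $g^2-y^2:X\times\A^1\to\A^1$. We obtain a closed set $Y$ of dimension at most $r+1$ such that $P_p(Y^\lambda)\to P_p(X^\lambda)$ is onto for very general $\lambda$. By (E3), it is onto for all but finitely many $\lambda$. The components of $Y$ dominate $\A^1$, so $\dim Y^0\le r$. Let $U=(X\times\A^1)-Y$.

By (E1) and (E2), $\alpha$ is the image of the class of a topological cycle $\tilde\alpha$ on $\tilde X_s$. For a chain $c$ in $\Omega\times\A^1$, write $\alpha\times c$ for the image of $\tilde\alpha\times c$ in $\bar X\times\A^1$. Use the same notation for chains in $\Omega$. For small real $\lambda\ge0$, let $\sigma_\lambda$ be the oriented boundary of the compact semialgebraic set
$$\{(t,y)\in Q\times\R\mid g(t)^2-y^2\ge\lambda\}.$$
Since $g$ vanishes on $\partial Q$, this is a $d$-cycle in $T_\lambda$. Thus $z_\lambda=\alpha\times\sigma_\lambda$ is a compact $p$-cycle in $\bar X^\lambda$.

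For small $\lambda>0$, the variety $\tilde X^\lambda$ is smooth. The compact cycle $\tilde\alpha\times\sigma_\lambda$ also defines a class on a smooth compactification, so its Borel--Moore class lies in $P_p(\tilde X^\lambda)$. Therefore $z_\lambda$ restricts to an element of $P_p(X^\lambda)$, and hence to zero in $H_p(U^\lambda)$.

We claim that $z_0$ restricts to zero in $H_p(U^0)$ as well. Let $\xi\in H_c^p(U^0)$. By base change for direct images with compact support, $\xi$ extends to a class $\tilde\xi\in H^p_c(U^{[0,\epsilon]})$ for small $\epsilon>0$. Extend $\tilde\xi$ by zero to $\bar X^{[0,\epsilon]}$. The cycles $z_0$ and $z_\epsilon$ are homologous in this space, because $\sigma_0-\sigma_\epsilon$ bounds a region on which $0\le g^2-y^2\le\epsilon$. So
$$\langle\xi,z_0\rangle=\langle\tilde\xi|_{U^\epsilon},z_\epsilon\rangle=0,$$
and the claim follows by duality.

For $0\le k\le d$, put
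$$S_k=\{x\in S\mid t_1=\dots=t_k=0,\ t_j\notin\{0,a\}\text{ for }j>k\},\qquad Q_k=Q\cap S_k.$$
Then $Q_k$ is an open face of the cube, and it is closed in $S_k$. So $\alpha\times Q_k$ defines a class $\beta_k\in H_{p-k}(X_{S_k})$. The open subset $\{y=g\ne0\}$ of $T_0$ is isomorphic to $S_0$, and $\sigma_0$ meets it in $Q_0$. The claim therefore shows that $\beta_0\in N_rH_p(X_{S_0})$.

The set $S_{k+1}$ is closed in the variety $S_k\cup S_{k+1}$. The associated boundary map
$$H_{p-k}(X_{S_k})\to H_{p-k-1}(X_{S_{k+1}})$$
takes $\beta_k$ to $\pm\beta_{k+1}$. If a class comes from a closed set $Y'\subseteq X_{S_k}$, its boundary comes from $\overline{Y'}-Y'$, which has smaller dimension. By induction $\beta_k\in N_{r-k}H_{p-k}(X_{S_k})$. Finally, $S_d$ is finite and $Q_d=\{s\}$, so $\beta_d=\alpha$. This proves \eqref{eq:goal}.
\end{proof}

\begin{cor}
For any morphism $f:X\to S$ with $X\ne\emptyset$, the number $\nu(f)$ is the maximum of $\mu(X_T)$ over finite, not necessarily surjective, morphisms $T\to S$. The maximum is attained by a cover of degree at most two of a support.
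\end{cor}

\begin{proof}
A finite base change does not increase $\nu$, so $\mu(X_T)\le\nu(f)$ by theorem~\ref{thm:upper}. Choose a support $Z$ with $\mu_Z+\dim Z=\nu(f)$. If $Z$ is a point, take $T=Z$. Otherwise apply theorem~\ref{thm:lower} to $f^{-1}Z\to Z$.
\end{proof}

This completes the proof of \eqref{eq:main}. In particular, every smooth projective family over a smooth connected base of positive dimension satisfies $\mu(X_T)=\mu_S+\dim S$ for some double cover $T\to S$.

\section{\'Etale covers}\label{sec:etale}

\begin{thm}\label{thm:etale}
Let $f:X\to S$ be a smooth projective morphism onto a connected smooth projective variety. There is a connected finite \'etale cover $S'\to S$ with the following properties.
\begin{enumerate}
\item[(a)] $\level(X_{S'})=\level(X_s)+\level(S')$.
\item[(b)] If $\dim S\le3$, or more generally if the generalized Hodge conjecture holds in dimensions less than $\dim S$, then
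$$\mu(X)\le\max_s\mu(X_s)+\mu(S').$$
\end{enumerate}
\end{thm}

We will apply corollary~\ref{cor:mono} to the period map. To compare the resulting bound with the cohomology of covers of $S$, we need holomorphic forms of top degree on covers of subvarieties of the period image, with coefficients that may degenerate. The approach through $L^2$ forms goes back to Gromov \cite{G} and Eyssidieux \cite{E}. For constant coefficients see also \cite{BDET,DW}, and for other positivity properties of these covers see \cite{Br}. We use an estimate of Donnelly--Fefferman type \cite{DF}, derived by the device of Berndtsson and Charpentier \cite{BC}, and we construct sections in the manner of \cite{Ch}.

The setting is as follows. Let $W$ be a connected smooth projective variety of dimension $d\ge1$. Let $V$ be a direct sum of polarized variations of Hodge structure on $W$, whose period map is generically immersive. Let $\tilde W\to W$ be a Galois covering, possibly disconnected, on which the local system $V$ is trivial. Suppose that its group $\Gamma$ has a decreasing sequence of normal subgroups $\Gamma_k$ of finite index with trivial intersection. Put $W_k=\Gamma_k\backslash\tilde W$.

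Let $\theta$ be the Higgs field of $V$. The form $\omega=\sqrt{-1}\tr(\theta\wedge\theta^*)$ is the curvature form of the Griffiths line bundle $\cL=\bigotimes_p\det F^pV$. It is semipositive, and positive where the period map is immersive. So $\cL$ is nef and big.

\begin{lemma}\label{lemma:potential}
There are a smooth real function $u$ on $\tilde W$ and a constant $c>0$ such that
$$\ddb u\ge c\,\omega,\qquad \ddb u\ge\sqrt{-1}\,\partial u\wedge\db u.$$
\end{lemma}

\begin{proof}
Choose a flat frame $v_1,\dots,v_r$ of $V$ on $\tilde W$, and set $u=\sum_k\log|v_1\wedge\dots\wedge v_k|^2$, using the Hodge metric. We compute along a holomorphic disc, on which $\theta=N\,dz$. The flat connection is the sum of the Chern connection of the Hodge bundles and $\theta+\theta^*$, and $N$ is holomorphic. Hence a flat section $v$ of any exterior power of $V$ satisfies
$$\partial_z|v|^2=-2\langle Nv,v\rangle,\qquad
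\partial_z\partial_{\bar z}|v|^2=2|Nv|^2+2|N^*v|^2 .$$
If $\perp$ denotes the component orthogonal to $v$, this gives
$$\partial_z\partial_{\bar z}\log|v|^2=2\,\frac{|(Nv)^\perp|^2+|(N^*v)^\perp|^2}{|v|^2}.$$
At a given point, let $(N_{ab})$ be the matrix of $N$ in the orthonormal basis obtained from $v_1,\dots,v_r$ by the Gram--Schmidt process. Summing over $k$, we find
$$\partial_z\partial_{\bar z}u=2\sum_{a,b}|a-b|\,|N_{ab}|^2,\qquad|\partial_zu|\le C|N|,$$
where $C$ depends only on $r$. The matrix $N$ is nilpotent. The nilpotent matrices of norm one form a compact set containing no diagonal matrix. So the first expression is at least $c'|N|^2$, with $c'>0$ depending only on $r$. Both inequalities follow after multiplying $u$ by a small positive constant.
\end{proof}

Next, let $D\subset W$ be a divisor with simple normal crossings. Let $L\ne0$ be a polarized variation of Hodge structure on $W-D$ with quasi-unipotent local monodromy. Let $b$ be the largest integer with $F^bL\ne0$. The bundle $F^bL$ extends to a subbundle $E$ of Deligne's extension with residues in $(-1,0]$. Put $\cE=\Omega^d_W\otimes E$.

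We use two standard properties of the Hodge metric $h$ on $E|_{W-D}$. First, it is Nakano semipositive, by the curvature formula \cite[lemma 7.18]{Sch}. Second, let $h_0$ be a smooth metric on $E$, and let $s_D$ be a section defining $D$. The norm estimates of \cite{Sch,CKS} give a constant $\kappa<1$ such that, for every $\delta>0$,
\begin{equation}\label{eq:norm}
C_\delta^{-1}|s_D|^{2\delta}h_0\le h\le C|s_D|^{-2\kappa}h_0 .
\end{equation}

\begin{prop}\label{prop:nonvan}
$H^0(W_k,\cE)\ne0$ for all sufficiently large $k$.
\end{prop}

\begin{proof}
Since $\cL$ is big, there are an integer $M>0$ and an effective divisor $G\ge D$ such that $W-G$ is affine and $\cL^M(-G)$ is ample. Let $\omega_0$ be a positive curvature form for the latter bundle. Put $\psi=\log|s_G|^2$ for the induced metric on $\mathcal O(G)$. Then $\ddb\psi=\omega_0-M\omega$ on $W-G$.

Fix a small $\epsilon>0$ with $\epsilon M\le c/4$, and put $h_1=he^{-\epsilon\psi}$. By \eqref{eq:norm} and H\"older's inequality, we can assume that
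\begin{equation}\label{eq:h1}
C^{-1}h_0\le h_1\le\rho\,h_0\quad\text{for some }\rho\in L^1(W).
\end{equation}
The preimage $\tilde W^\circ\subset\tilde W$ of $W-G$ is Stein, being a covering of a Stein manifold.

{\em Step 1: an estimate.} Let $\eta$ be a decreasing limit of smooth plurisubharmonic functions on $\tilde W$, and put $h_2=h_1e^{-\eta}$. Let $v$ be a $\db$-closed $E$-valued $(d,1)$-form on $\tilde W^\circ$ with $\|v\|_{h_2,\omega_0}<\infty$. We claim that $\db w=v$ has a solution with
\begin{equation}\label{eq:est}
\|w\|_{h_2}\le2\epsilon^{-1/2}\|v\|_{h_2,\omega_0}.
\end{equation}
Recall that the $L^2$ norm of a $(d,0)$-form is independent of the K\"ahler metric, and that the norm of a $(d,1)$-form decreases when the metric increases.

By taking weak limits, it suffices to treat smooth $\eta$, and to solve on a relatively compact Stein open set. The curvature of $h_2e^{-u/2}$ is bounded below, in the sense of Nakano, by the K\"ahler form
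$$\vartheta=\epsilon\omega_0+\tfrac14\ddb u .$$
Let $w$ be the solution of least norm for $h_2e^{-u/4}$. Then $we^{u/4}$ is orthogonal to the $L^2$ holomorphic forms for $h_2e^{-u/2}$. So it is the solution of least norm, for this metric, of the equation with right side $e^{u/4}(v+\frac14\db u\wedge w)$. The H\"ormander--Demailly estimate \cite[VIII.6]{D} gives
$$\|w\|_{h_2}\le\|v+\tfrac14\db u\wedge w\|_{h_2,\vartheta}
\le\epsilon^{-1/2}\|v\|_{h_2,\omega_0}+\tfrac12\|w\|_{h_2},$$
because $|\db u|_\vartheta\le2$ by lemma~\ref{lemma:potential}. This proves \eqref{eq:est}.

{\em Step 2: harmonic forms on $\tilde W$.} We use the smooth metrics $\omega_0$ and $h_0$. Let $v$ be an $L^2$ harmonic $\cE$-valued $(0,1)$-form on $\tilde W$, and let $\Sigma$ be a relatively compact fundamental domain. Elliptic estimates give $\sum_{\gamma\in\Gamma}\sup_{\gamma\Sigma}|v|^2<\infty$. Hence $\|v\|_{h_1,\omega_0}<\infty$ by \eqref{eq:h1}. Step 1 with $\eta=0$ gives $v=\db w$ on $\tilde W^\circ$, where $w$ is $L^2$ for $h_1$ and therefore for $h_0$. Such an equation between $L^2$ forms extends across a divisor \cite[VIII.7]{D}. Since $\tilde W$ is complete, $v$ is orthogonal to $\db w$. Thus $v=0$.

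On the other hand, $\cE$ has a nonzero $L^2$ holomorphic section on $\tilde W$. To see this, choose $x\in\tilde W^\circ$ where $\omega>0$. By lemma~\ref{lemma:potential}, the function $\chi=\exp(-e^{-u/2})$ is bounded and plurisubharmonic, and strictly plurisubharmonic near $x$. Take coordinates $z$ centred at $x$, and a cutoff function $\zeta\ge0$ with small support which equals $1$ near $x$. For large $A$, the functions $A\chi+d\cdot\zeta\log(|z|^2+\delta)$ are plurisubharmonic for all $0<\delta\le1$. Let $\eta$ be their limit as $\delta\to0$.

Let $\sigma$ be a local holomorphic section of $\cE$ with $\sigma(x)\ne0$. The form $v=\db(\zeta\sigma)$ has compact support and vanishes near $x$, so Step 1 applies to it. The solution $w$ is $L^2$ for $h_0$, since $\eta$ is bounded above. It is holomorphic near $x$, and $w(x)=0$ because $|z|^{-2d}$ is not integrable. So $\zeta\sigma-w$ is a nonzero $L^2$ holomorphic section on $\tilde W^\circ$, and it extends to $\tilde W$.

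{\em Step 3: finite covers.} Let $\Delta_{q,k}$ be the Laplacian on $\cE$-valued $(0,q)$-forms on $W_k$. The operator $\db$ embeds each eigenspace of $\Delta_{0,k}$ with positive eigenvalue into the corresponding eigenspace of $\Delta_{1,k}$. Therefore
$$h^0(W_k,\cE)\ge\tr e^{-t\Delta_{0,k}}-\tr e^{-t\Delta_{1,k}}\qquad(t>0).$$
Let $p_q(t,x,y)$ be the heat kernel on $\tilde W$. The heat kernel on $W_k$ is the sum of its $\Gamma_k$-translates. For fixed $t$, the sum over all of $\Gamma$ converges absolutely and uniformly on compact sets \cite[sect.~3.6]{MM}. Since $\bigcap\Gamma_k=1$, we obtain
$$\lim_{k\to\infty}\frac{\tr e^{-t\Delta_{q,k}}}{[\Gamma:\Gamma_k]}=\tau_q(t):=\int_\Sigma\tr p_q(t,x,x).$$
As $t\to\infty$, $\tau_q(t)$ tends to the corresponding integral for the kernel of the projection onto $L^2$ harmonic forms. By Step 2, this limit is positive for $q=0$ and zero for $q=1$. Choose $t$ with $\tau_0(t)>\tau_1(t)$, and then take $k$ large.
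\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:etale}]
Polarize each $V^q=R^qf_*\Z/\text{torsion}$. Let $V=\bigoplus V^q$, and let $\cD$ be the product of the period domains. Let $\Gamma_k$ be the group of automorphisms of the graded polarized lattice $V_s$ which are congruent to the identity modulo $3^k$. The group $\Gamma=\Gamma_1$ is torsion free, so it acts freely on $\cD$. By (E1) we may replace $S$ by a connected finite \'etale cover, and assume that the monodromy lies in $\Gamma$.

The image $B$ of the period map $S\to\Gamma\backslash\cD$ is a projective variety, and $\varphi:S\to B$ is a morphism \cite{BBT}. The local systems $V^q$ are pulled back from $B$. For a variety over $B$, a subscript $k$ will denote its pullback along $\Gamma_k\backslash\cD\to\Gamma\backslash\cD$. The components of $S_k$ are isomorphic over $S$. We take $S'$ to be one of them, for $k$ large.

Let $Z\subseteq B$ be irreducible and closed, of dimension $d$. Let $L\ne0$ be a polarizable rational variation of Hodge structure of weight $w$ on a dense open subset of $Z$, with quasi-unipotent local monodromy. We claim that
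\begin{equation}\label{eq:IH}
\level IH^*(Z_k,L)=\level(L)+d\qquad\text{for }k\gg0.
\end{equation}
This is clear if $d=0$. Otherwise choose a desingularization $W\to Z$ such that $L$ is defined off a simple normal crossing divisor. The map $W\to\Gamma\backslash\cD$ is generically immersive. It is horizontal, because $Z$ is the image of a subvariety of $S$. So we are in the setting of proposition~\ref{prop:nonvan}, with $\tilde W$ the pullback of $\cD$.

With $b$ and $\cE$ as before, Saito's description of the extreme step of the Hodge filtration \cite{S2} gives
$$F^{b+d+1}IH^*(Z_k,L)=0,\qquad F^{b+d}IH^d(Z_k,L)=H^0(W_k,\cE).$$
Note that $\level(L)=2b-w$. For $a\ge0$, the group $IH^{d+a}(Z_k,L)$ has weight $w+d+a$, so its level is at most $\level(L)+d-a$. Hard Lefschetz gives the same bound for $IH^{d-a}$. By the proposition, the type $(b+d,w-b)$ occurs in $IH^d(Z_k,L)$ for large $k$. This proves \eqref{eq:IH}.

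Now let $L_{j,Z}$ be the variations attached to $\varphi$, and put
$$n=\max\{\level(L_{j,Z})+\dim Z\mid L_{j,Z}\ne0\}.$$
By the decomposition theorem, $\varphi_*\DD_S$ is a sum of shifts of the $IC_Z(L_{j,Z})$. Likewise $\varphi_*(\DD_S\otimes V^q)$ is a sum of shifts of the $IC_Z(L_{j,Z}\otimes V^q)$. For the underlying perverse sheaves, this follows from the projection formula. To identify the Hodge structures, take a general $z\in Z$ and a desingularization $\tilde S_z$ of $\varphi^{-1}(z)$. The variation $V^q$ is constant on $\tilde S_z$. So the fibre at $z$ of the summand in question is a quotient Hodge structure of $H_i(\tilde S_z)\otimes V^q_z$, through the surjection
\begin{equation}\label{eq:res}
H_i(\tilde S_z)\to P_i(\varphi^{-1}(z))\to(L_{j,Z})_z,\qquad i=-j-\dim Z,
\end{equation}
tensored with $V_z^q$. It is therefore $(L_{j,Z})_z\otimes V^q_z$.

Together with the degeneration of the Leray spectral sequence of $f$, this yields isomorphisms of Hodge structures, up to shifts and twists,
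$$H^*(S_k)\cong\bigoplus_{j,Z}IH^*(Z_k,L_{j,Z}),\qquad
H^*(X_k)\cong\bigoplus_{j,Z,q}IH^*(Z_k,L_{j,Z}\otimes V^q).$$
The level is additive under tensor products. So \eqref{eq:IH} gives $\level(S_k)=n$ and $\level(X_k)=n+\level(X_s)$ for large $k$. This proves (a).

For (b), put $m=\max_s\mu(X_s)$. If $B$ is a point, then $S'=S$ and $\nu(\varphi)=\mu(S)$, so corollary~\ref{cor:mono} gives the result. Otherwise $\dim\tilde S_z<\dim S$, and the generalized Hodge conjecture holds for $\tilde S_z$. The surjection \eqref{eq:res} splits, by semisimplicity. The image of a splitting has level $\ell=\level(L_{j,Z})\le n-\dim Z$, so it lies in $N_{(i+\ell)/2}H_i(\tilde S_z)$. By lemma~\ref{lemma:adm2}, $n$ is admissible for $\varphi$. Corollary~\ref{cor:mono} and lemma~\ref{lemma:adm1} now give
\[\mu(X)\le m+\nu(\varphi)\le m+n=m+\level(S')\le m+\mu(S').\qedhere\]
\end{proof}

\begin{remark}
The conjecture was used only for desingularizations of fibres of the period map, and not for the fibres of $f$. So (b) is also unconditional, in any dimension, when the fibres of the period map have dimension at most two.
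\end{remark}

\section{Applications to the Hodge conjecture}

By \cite[prop.~4.1]{A}, the Hodge conjecture holds for a variety with $\mu\le3$, and the generalized Hodge conjecture holds when $\mu\le2$. For singular or open varieties, these are understood in the homological forms of Jannsen and Lewis, as in \cite{A}. Theorem~\ref{thm:upper} therefore gives the following.

\begin{cor}
Suppose that every support $Z$ of $f:X\to S$ satisfies $\mu_Z+\dim Z\le3$ (respectively $\le2$). Then the Hodge (respectively generalized Hodge) conjecture is true for $X$, and for $X_T$ whenever $T\to S$ is finite.
\end{cor}

We finish with a case in which the supports are easy to find.

\begin{cor}
Let $f:X\to S$ be a flat morphism of connected smooth projective varieties, of relative dimension $n\ge1$, with finitely many critical points on each fibre. Assume that one of the following holds outside a closed subset of codimension at least two in $S$:
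\begin{enumerate}
\item[(i)] the Betti number $b_{n+1}(X_s)$ is constant;
\item[(ii)] $n$ is even, and the fibres have only ordinary double points.
\end{enumerate}
Then $\mu(X)\le\mu(F)+\dim S$, where $F$ is a very general fibre. In particular, the Hodge conjecture is true for $X$ if $\mu(F)+\dim S\le3$.
\end{cor}

\begin{proof}
Let $X_z$ be any fibre and $X_t$ a nearby smooth one. The singularities of $X_z$ are isolated complete intersections, so their Milnor fibres are bouquets of $n$-spheres \cite{H}. Hence the specialization map $H^q(X_z)\to H^q(X_t)$ is injective for $q\ne n+1$ and surjective for $q\ne n$. An even dimensional fibre with only ordinary double points satisfies rational Poincar\'e duality. For such a fibre,
$$b_{n+1}(X_z)=b_{n-1}(X_z)=b_{n-1}(X_t)=b_{n+1}(X_t).$$
Thus (ii) implies (i).

Suppose that $Z$ is a support of codimension $c\ge1$. By the relative hard Lefschetz theorem, it occurs in $\cH^j(f_*\Q[\dim X])$ for some $j\ge0$. At a general $z\in Z$, this summand contributes a nonzero subspace of $H^{n+c+j}(X_z)$, which is killed by specialization. This forces $c=1$ and $j=0$, and then $b_{n+1}(X_z)>b_{n+1}(X_t)$, contrary to (i). So $S$ is the only support, and corollary~\ref{cor:full} applies.
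\end{proof}

\end{document}
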